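\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\q}{{\bf q}}
\newcommand{\e}{{\bf e}}
\newcommand{\Q}{{\bf Q}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\csn}{csn}

\title[Collision-antipodal orbits]{A short proof of the collision-antipodal
theorem in the curved $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diacu, P\'erez-Chavela, and Santoprete showed that three bodies on a sphere can
end in a collision-antipodal singularity, can be repelled from it, or can reach
it and remain analytic. We obtain all three statements from one scalar equation,
in which a trigonometric identity leaves a single term that is singular at this
configuration. For masses $M,M,m$, the sign of $M-4m$ then decides the fate of
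every isosceles orbit on a great circle. We also give short proofs of two other
results of the same authors: the equality of the masses in Lagrangian relative
equilibria, and Saari's conjecture for bodies on a rotating geodesic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our purpose is to give a simple proof of Theorem 1 of \cite{DPS}, which describes
what can happen when two bodies on a sphere approach a collision while a third
lies opposite the collision point. We regard this as the main theorem of that
paper. Since its abstract also gives prominence to Lagrangian orbits and to
Saari's conjecture, we prove those results too. The three proofs are independent
of each other, and none uses a result of \cite{DPS}.

\subsection{History of the problem}

Gravitation in curved space goes back to Nikolai Lobachevsky and J\'anos Bolyai,
and for a long time it was studied mainly for two bodies. In 2008, Florin Diacu,
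Ernesto P\'erez-Chavela, and Manuele Santoprete set up the problem for any number
of bodies and discovered the collision-antipodal orbits, \cite{DPS}. They worked
with an isosceles family in Cartesian coordinates. A lemma with four cases reads
the direction of motion from the signs and the ratio of $\ddot x$ and $\ddot y$.
The energy integral is then substituted into the equations, and the resulting
systems are examined separately for $M=8m$, $M=2m$, and $M=4m$. Soon afterwards,
Diacu pointed out that the last of these examples limits the extension of
Painlev\'e's theorem to the sphere, \cite{D}.

Angular coordinates on a great circle are standard in later work. Diacu, Juan
Manuel S\'anchez-Cerritos, and Shuqiang Zhu used them to study fixed points and
their stability, \cite{DSZ}. Closest to our subject is a discussion by Toshiaki
Fujiwara and P\'erez-Chavela, \cite[Section 4]{FP}. They observed that the fixed
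point of three masses tends to a collision-antipodal configuration, with finite
potential energy, as $\sqrt{m_3/m_1}+\sqrt{m_3/m_2}\to1$, and remarked that this
could lead to an easier proof of the theorem. For $m_1=m_2=M$ and $m_3=m$, their
threshold is $M=4m$. That discussion concerns equilibria with varying masses and
does not follow any orbit into the singular set. We know of no written proof of
the theorem other than the original one.

The theorem on Lagrangian orbits was taken up in dimension three by Diacu and
Sergiu Popa, \cite{DPo}. The one on Saari's conjecture adapts a Euclidean argument
of Diacu, P\'erez-Chavela, and Santoprete, \cite{DPS05}. Collinear motions in
curved spaces are also the subject of a recent preprint by Carlos Barrera-Anzaldo,
Abimael Bengochea, Connor Jackman, and P\'erez-Chavela, \cite{BBJP}. We have not
had access to its full text, and so we claim no priority for
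Proposition~\ref{oblique} below.

\subsection{Our approach}

The Cartesian acceleration of a body contains the reaction of the surface. This
term depends on the velocity and can be unbounded, but it has no effect on the
motion along the surface. The case analysis in \cite{DPS} serves to separate it
from the gravitational pull. We discard it from the start.

We keep the isosceles family of \cite{DPS} and describe it by an angle $\theta$.
The collision and the antipodal singularity then produce forces proportional to
$1/\sin^2 2\theta$ and $1/\sin^2\theta$, and the identity
\begin{equation}\label{identity}
\frac{4}{\sin^2 2\theta}=\frac1{\sin^2\theta}+\frac1{\cos^2\theta}
\end{equation}
compares them exactly. What remains is the textbook energy argument for one degree
of freedom.

\section{Summary of results}

\subsection{Singularities}

Theorem \ref{main} shows that every isosceles orbit ends in a collision-antipodal
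singularity if $M>4m$, is repelled from it if $M<4m$, and reaches it analytically
if $M=4m$. This contains Theorem 1 of \cite{DPS}, which asserts that each behavior
occurs for some masses and initial conditions.

\subsection{Relative equilibria}

Theorem \ref{lagrange} recovers Theorems 7 and 11 of \cite{DPS}: the bodies of a
Lagrangian relative equilibrium move on one circle and have equal masses. We make
explicit a necessary exception, that of three bodies on a meridian of the sphere.

\subsection{Saari's conjecture}

Theorem \ref{saari} recovers Theorem 16 of \cite{DPS}. The mechanism is the
original one, so the gain in simplicity is smaller here: one computation covers
both surfaces and both kinds of rotation. We also prove that the plane of the
geodesic must contain the rotation axis, a fact that \cite{DPS} assumes.

\section{Equations of motion}

Let $\sigma=1$ for the sphere ${\bf S}^2$ and $\sigma=-1$ for the hyperbolic plane
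${\bf H}^2$, and put ${\bf a}\odot{\bf b}=a_xb_x+a_yb_y+\sigma a_zb_z$. The surface
is given by $\q\odot\q=\sigma$, with $z>0$ if $\sigma=-1$. We write $\sn,\csn$ for
$\sin,\cos$ in ${\bf S}^2$ and for $\sinh,\cosh$ in ${\bf H}^2$. The distance
$d_{ij}$ between $\q_i$ and $\q_j$ satisfies $\csn d_{ij}=\sigma\,\q_i\odot\q_j$.
Bodies of masses $m_1,\dots,m_n>0$, where $n\ge2$, obey the equations
\begin{equation}\label{motion}
\ddot\q_i=\sum_{j\ne i}\frac{m_j\,[\q_j-(\csn d_{ij})\q_i]}{\sn^3 d_{ij}}
-\sigma(\dot\q_i\odot\dot\q_i)\q_i,\qquad i=1,\dots,n.
\end{equation}
These equations, and hence their solutions, are analytic as long as no
$\sn d_{ij}$ vanishes.

The last term of \eqref{motion} is the normal acceleration of any curve on the
surface. The vector $[\q_j-(\csn d_{ij})\q_i]/\sn d_{ij}$ is the unit tangent at
$\q_i$ to the shortest arc leading to $\q_j$. So \eqref{motion} says exactly that
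\emph{the tangential acceleration of $m_i$ is the sum of pulls of size
$m_j/\sn^2d_{ij}$, directed along the shortest arcs to the other bodies.}

\section{Singularities}

In this section we recall the singular configurations in ${\bf S}^2$ and prove the
main theorem.

\subsection{Singularities of the equations}

System \eqref{motion} is undefined when two bodies collide, $d_{ij}=0$, or are
antipodal, $d_{ij}=\pi$. A configuration of three bodies is
\emph{collision-antipodal} if two of them coincide and the third is opposite them.
A solution defined on $[0,t^*)$, with $t^*<\infty$, \emph{remains analytic} at
$t^*$ if the functions $\q_i(t)$ extend analytically to a neighborhood of $t^*$.
Otherwise it has a \emph{singularity} at $t^*$.

\subsection{Solution singularities}

Consider the isosceles configurations
\begin{equation}\label{isosceles}
\q_1=(-\sin\theta,\cos\theta,0),\quad \q_2=(\sin\theta,\cos\theta,0),\quad
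\q_3=(0,-1,0).
\end{equation}
They are nonsingular for $0<\theta<\pi/2$ and collision-antipodal for $\theta=0$.

\begin{theorem}\label{main}
In the $3$-body problem in ${\bf S}^2$, let $m_1=m_2=M$ and $m_3=m$. Any initial
values $\theta(0)\in(0,\pi/2)$ and $\dot\theta(0)\in{\bf R}$ determine a solution
of the form \eqref{isosceles}, which behaves as follows.

(i) If $M>4m$, it ends in finite time in a collision-antipodal singularity, and
the speeds of $m_1$ and $m_2$ tend to infinity.

(ii) If $M<4m$, it is repelled from the collision-antipodal singularity:
$\ddot\theta>0$ whenever $\tan^2\theta<(4m-M)/M$, the solution exists for all time,
and $\theta$ stays bounded away from $0$.

(iii) If $M=4m$, it reaches the collision-antipodal configuration in finite time
and remains analytic there.
\end{theorem}

\begin{proof}
In \eqref{isosceles} we have $d_{12}=2\theta$ and $d_{13}=d_{23}=\pi-\theta$, and
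all pulls are tangent to the equator. The two pulls on $m_3$ cancel. The body $m_2$
is drawn towards $(0,1,0)$ by $m_1$ and away from it by $m_3$, and the pulls on
$m_1$ are the mirror images of these. Hence \eqref{isosceles} solves
\eqref{motion} if and only if $\ddot\theta=m/\sin^2\theta-M/\sin^22\theta$. By
\eqref{identity}, this equation is
\begin{equation}\label{scalar}
\ddot\theta=\frac{4m-M}{4\sin^2\theta}-\frac{M}{4\cos^2\theta},
\end{equation}
and it has the integral
\begin{equation}\label{energy}
\dot\theta^2+\frac{4m-M}{2}\cot\theta+\frac M2\tan\theta=E.
\end{equation}
For any masses, \eqref{energy} keeps $\theta$ away from $\pi/2$, and it bounds
$\dot\theta$ as long as $\theta$ stays away from $0$. So a solution can cease to
exist only by approaching $\theta=0$.

If $M<4m$, the three terms on the left of \eqref{energy} are nonnegative, so
$\cot\theta$ is bounded. Together with the sign of \eqref{scalar}, this proves (ii).

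If $M\ge4m$, then $\ddot\theta\le-M/4$. Thus $\theta$ is concave and
$$0<\theta(t)\le\theta(0)+\dot\theta(0)t-Mt^2/8,$$
so the solution ends at a finite time $t^*$, and $\theta(t)\to0$ as $t\to t^*$.

For $M>4m$, relation \eqref{energy} now gives $\dot\theta^2\to\infty$, which
proves (i).

For $M=4m$, it shows that $\dot\theta$ stays bounded. Moreover, \eqref{scalar}
becomes $\ddot\theta=-m/\cos^2\theta$, an equation that is analytic on the larger
interval $|\theta|<\pi/2$. Up to time $t^*$, the point $(\theta,\dot\theta)$ stays
in a compact subset of the phase space of this equation. Therefore $\theta$, and
with it each $\q_i$, extends analytically past $t^*$. This proves (iii).
\end{proof}

\begin{remark}
In case (iii), the analytic continuation should not be confused with the motion
after the collision. Since $\dot\theta(t^*)=-\sqrt E<0$, the continuation enters the
region $\theta<0$, where it still satisfies $\ddot\theta=-m/\cos^2\theta$. But by
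the symmetry $\theta\mapsto-\theta$, system \eqref{motion} requires
$\ddot\theta=+m/\cos^2\theta$ in that region. The extension that obeys
\eqref{motion} on both sides of $t^*$, with continuous velocities, is
$\theta(t^*+s)=-\theta(t^*-s)$, and its acceleration $\ddot\theta$ jumps from $-m$
to $m$. This applies in particular to the orbits with $M=4m$ found in \cite{DPS}.
\end{remark}

\section{Relative equilibria in ${\bf S}^2$ and ${\bf H}^2$}

An \emph{elliptic relative equilibrium} is a solution that rotates rigidly about
the $z$ axis with constant angular velocity $\omega$. We call it \emph{Lagrangian}
if $n=3$, $\omega\ne0$, and the three mutual distances are equal. The next proof
imitates the classical treatment of Lagrange's triangle, in which all the forces
point to the center of mass (see, e.g., \cite{Win}).

\begin{theorem}\label{lagrange}
Consider a Lagrangian relative equilibrium in ${\bf S}^2$ or ${\bf H}^2$ whose
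bodies do not lie in a plane containing the $z$ axis. Then $z_1=z_2=z_3$ and
$m_1=m_2=m_3$.
\end{theorem}

\begin{proof}
Let $d$ be the common distance, $\e=(0,0,1)$, and $\Q=\sum_jm_j\q_j$. Since
$\ddot\q_i=\omega^2(z_i\e-\q_i)$, equations \eqref{motion} give
\begin{equation}\label{Q}
\omega^2z_i\e-\Q/\sn^3d=\lambda_i\q_i,\qquad i=1,2,3,
\end{equation}
for some scalars $\lambda_i$. If $\Q$ were not a multiple of $\e$, no $\lambda_i$
would vanish, and all bodies would lie in the plane of $\e$ and $\Q$. So
$\Q=\mu\e$. If one body were on the axis, this relation would again put all three
in a plane through the axis. Hence each $\q_i$ is independent of $\e$, and
\eqref{Q} yields $z_i=\mu/(\omega^2\sn^3d)$ for every $i$. Finally,
$$\mu z_i=\sigma\,\Q\odot\q_i=(1-\csn d)\,m_i+(m_1+m_2+m_3)\csn d.$$
Since $\csn d\ne1$, the masses are equal.
\end{proof}

\begin{remark}
Three equidistant points can lie on a geodesic only in ${\bf S}^2$, with
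$d=2\pi/3$. So the hypothesis always holds in ${\bf H}^2$. It holds in ${\bf S}^2$
whenever all $z_i\ge0$, which is the setting of the proof in \cite{DPS}. It cannot
be dropped, because unequal masses do form equilateral relative equilibria on a
rotating meridian; see \cite[Section 5]{FP}, where this fact is credited to Zhu.
\end{remark}

\section{Saari's conjecture}

Write the elliptic and the hyperbolic rotations as $R(\varphi)=\exp(\varphi A)$,
with axis $\e$, where
\begin{align*}
A\q&=(-y,x,0),& \e&=(0,0,1)&&\text{(elliptic, in ${\bf S}^2$ or ${\bf H}^2$)},\\
A\q&=(0,z,y),& \e&=(1,0,0)&&\text{(hyperbolic, in ${\bf H}^2$)}.
\end{align*}
In both cases,
\begin{equation}\label{skew}
A{\bf a}\odot{\bf b}=\pm\det(\e,{\bf a},{\bf b}).
\end{equation}
A relative equilibrium is a solution $\q_i(t)=R(\omega t)\q_i(0)$ with $\omega$
constant. The moment of inertia about $\e$ is $I=\sum_im_i\,A\q_i\odot A\q_i$, that
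is, $\sum_im_i(x_i^2+y_i^2)$ or $\sum_im_i(z_i^2-y_i^2)$. These are the functions
${\bf I}$ and $-{\bf J}$ of \cite{DPS}. The angular momentum is the vector
${\bf c}$ defined by
$${\bf c}\odot{\bf w}=\sum_im_i\det(\q_i,\dot\q_i,{\bf w})\quad
\text{for all }{\bf w}.$$
It is constant, since by \eqref{motion} the terms of its derivative cancel in pairs.

We say that the bodies lie on a \emph{rotating geodesic} if
$\q_i(t)\in R(\varphi(t))\Gamma$ for all $i$ and $t$, where $\varphi$ is continuous
and not constant, and $\Gamma$ is a geodesic that is not invariant under the
rotations. The plane of the moving geodesic is spanned by $\q_1(t)$ and $\q_2(t)$,
and $\varphi\mapsto R(\varphi)\Gamma$ is an analytic immersion into the space of
geodesics. So $\varphi$ is analytic, and we put $\omega=\dot\varphi$. As in
\cite{DPS}, the rotation is about the direction of the angular momentum, i.e.\
${\bf c}$ is a multiple of $\e$.

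\begin{theorem}\label{saari}
If the bodies of a solution in ${\bf S}^2$ or ${\bf H}^2$ lie on a rotating
geodesic and $I$ is constant, then the solution is a relative equilibrium, elliptic
or hyperbolic according to the type of the rotation.
\end{theorem}

\begin{proof}
The plane of $\Gamma$ contains $\e$. (This is assumed in \cite{DPS}, and we prove it
in Proposition \ref{oblique}.) After shifting $\varphi$ by a constant, we can
therefore write $\q_i=\rho_i{\bf u}(\varphi)+h_i\e$, where
${\bf u}=(\cos\varphi,\sin\varphi,0)$ or ${\bf u}=(0,\sinh\varphi,\cosh\varphi)$.
By \eqref{motion}, $\ddot\q_i$ is a linear combination of the positions, hence of
${\bf u}$ and $\e$. So its component along $d{\bf u}/d\varphi$ vanishes:
$$2\dot\rho_i\omega+\rho_i\dot\omega=0.$$
Multiplying by $m_i\rho_i$ and summing, we get $\dot I\omega+I\dot\omega=0$. At most
one body is on the axis, so $I>0$, and $\omega$ is a nonzero constant. Then each
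$\rho_i$ is constant, and so is each $h_i$, because $\q_i\odot\q_i=\sigma$.
\end{proof}

It remains to rule out the oblique geodesics, which \cite{DPS} does not consider.

\begin{proposition}\label{oblique}
Under the hypotheses of Theorem \ref{saari}, the plane of $\Gamma$ contains $\e$.
\end{proposition}

\begin{proof}
Let $\gamma(s)$ parametrize $\Gamma$ by arc length, so that
$\gamma''=-\sigma\gamma$, and let $\nu$ be a unit vector $\odot$-orthogonal to its
plane. By \eqref{skew},
$$A\gamma=\tau\gamma'+a(s)\nu,$$
where $\tau=\pm\det(\e,\gamma,\gamma')$ is constant. We must show that $\tau=0$.

The function $a=A\gamma\odot\nu$ is not identically zero, since $\Gamma$ is not
invariant. Thus $a$ and $a'$ are nontrivial solutions of $f''=-\sigma f$. Two zeros
of such a solution give equal or antipodal points of $\Gamma$. So at any time, at
most one body is at a zero of $a$, and at most one is at a zero of $a'$.

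Write $\q_i=R(\varphi)\gamma(s_i)$ and $v_i=\dot s_i+\tau\omega$. Then
$\dot\q_i=R\,[v_i\gamma'(s_i)+\omega a(s_i)\nu]$. Since
$A\gamma'\odot\nu=a'=-A\nu\odot\gamma'$, the components of \eqref{motion} along
$R\nu$ and $R\gamma'(s_i)$ are
\begin{align}
\dot\omega\,a(s_i)+\omega(2\dot s_i+\tau\omega)\,a'(s_i)&=0,\label{across}\\
\dot v_i-\omega^2a(s_i)a'(s_i)&=\sum_{j\ne i}
\frac{m_j\sn(s_j-s_i)}{|\sn(s_j-s_i)|^3}.\label{along}
\end{align}
The three quantities
\begin{gather*}
{\bf c}\odot R\nu=\pm\sum_im_iv_i,\qquad
I=\tau^2\sum_im_i+\sum_im_ia(s_i)^2,\\
{\bf c}\odot\e=\pm\Big[\tau\sum_im_iv_i+\omega\sum_im_ia(s_i)^2\Big]
\end{gather*}
are constant, the first because $R{\bf c}={\bf c}$. As $\sum_im_ia(s_i)^2>0$, it
follows that $\omega$ is a nonzero constant.

Suppose that $\tau\ne0$. By \eqref{across} and analyticity, each body either slides
along $\Gamma$ with $\dot s_i=-\tau\omega/2\ne0$ or rests at a zero of $a'$. At most
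one body, $m_k$, rests, so some body, say $m_1$, slides. The sliding bodies keep
their mutual distances, and \eqref{along} becomes
$$-\omega^2a(s_1)a'(s_1)=\text{constant}\pm\frac{m_k}{\sn^2(s_1-s_k)},$$
the last term being present only if a body rests. This identity holds for $s_1$ in
an interval, hence between meromorphic functions of $s_1$. The left side has no
poles, so the last term is absent and $aa'$ is constant. But
$(aa')''=-4\sigma aa'$, so $aa'=0$. Then $a$ is constant, and $a=-\sigma a''=0$, a
contradiction.
\end{proof}

\begin{remark}
The geodesic must really move. For motion along the equator of ${\bf S}^2$, we always
have $I=\sum_im_i$, and adding a uniform rotation takes solutions to solutions.
Doing this to an orbit of Theorem \ref{main}(ii) with nonconstant $\theta$, we
obtain a solution that has constant $I$ and nonzero angular momentum along the $z$
axis, but is not a relative equilibrium.
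\end{remark}

\end{document}
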